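\documentclass[12pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\grtm}{\mathfrak{grtm}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
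\newcommand{\fu}{\mathfrak{u}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}

\title[The cyclotomic graph complex]{On the cohomology of the cyclotomic graph complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\geq 1$ we construct a complex of rooted graphs with edges labelled by $\Z/N$. We prove that its cohomology vanishes in negative degrees, and that in degree zero it agrees with Enriquez's cyclotomic Grothendieck--Teichm\"uller Lie algebra in every weight $w\geq2$. This extends Willwacher's computation from level one to all levels. We evaluate the resulting classes on wheels, and we compute the whole cohomology in weight $2$. The first cohomology group turns out to be non-zero for every $N\geq3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Grothendieck--Teichm\"uller Lie algebra $\grt$ was defined by Drinfeld \cite{Dri91} through the pentagon and hexagon equations. It governs associators, and with them a large family of relations among multiple zeta values. Enriquez \cite{Enr07} attached to each integer $N\geq1$ a \emph{cyclotomic} Grothendieck--Teichm\"uller Lie algebra $\grtm(N)$. This plays the same role for multiple polylogarithms at $N$-th roots of unity, and $\grtm(1)=\grt$.

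In level one there is a second, purely combinatorial description. Willwacher \cite[Theorem~1.1]{Wil15} proved that Kontsevich's graph complex $\GC_2$ satisfies
\[
H^{<0}(\GC_2)=0\qquad\text{and}\qquad H^0(\GC_2)\cong\grt .
\]
It is through this theorem that $\grt$ enters the cohomology of the moduli space of curves \cite{CGP21} and of general linear groups \cite{BPP26}. As far as we know, no such description of $\grtm(N)$ was available for any $N\geq2$.

\medskip

Here we give one for every $N$. Our graphs have two kinds of edges. A \emph{link} joins two vertices and carries a \emph{gain} in $\Z/N$, which changes sign when the link is reversed. A \emph{spoke} joins a vertex to a root, which is not counted as a vertex. Gains are taken up to the action of $\Z/N$ at each vertex, and a graph is \emph{balanced} if all its gains can be made zero in this way. The differential contracts edges, subject to one new rule: a loop with non-zero gain turns into a spoke. See Section~\ref{sec:complex} for the precise definitions.

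\subsection{Results}

Let $\sG_N$ be the rational chain complex spanned by the graphs which satisfy the following conditions:
\begin{enumerate}
\item the vertices are connected by the links, and each has valence at least $3$;
\item there is at least one spoke, and there are at least two if the graph is balanced.
\end{enumerate}
A graph with vertex set $V$ and edge set $E$ has \emph{degree} $2|V|-|E|$ and \emph{weight} $|E|-|V|$. The \emph{cyclotomic graph complex} $\GC(N)$ is the graded dual of $\sG_N$. A subscript $w$ will denote the part of weight $w$, and only weights $w\geq2$ occur.

\begin{maintheorem}\label{thm:A}
For all $N\geq1$ we have $H^j(\GC(N))=0$ for $j<0$, and for all $w\geq2$ there is an isomorphism of vector spaces
\[
H^0(\GC(N))_w\cong\grtm(N)_w .
\]
\end{maintheorem}

The proof occupies Sections~\ref{sec:models} and~\ref{sec:vanishing}. We read the defining equation of $\grtm(N)$ as a cocycle condition in a cosimplicial Lie algebra, and we resolve this Lie algebra by graphs. For $N\geq2$ the comparison with $\GC(N)$ has an error term, which consists of graphs whose legs are labelled by the augmentation ideal of $\Q[\Z/N]$. The main point is that this term has no homology in the relevant degrees.

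\medskip

An element of $\grtm(N)$ is a pair $(\varphi,\psi)$, where $\varphi\in\grt$ and $\psi$ is a Lie series in variables $x$ and $y_a$ for $a\in\Z/N$. In Section~\ref{sec:wheels} we locate the depth one part of $\psi$ on the graph side. Let $W_w(a)$ be the wheel with $w$ spokes whose rim has total gain $a$.

\begin{maintheorem}\label{thm:B}
Let $w\geq3$ and $a\in\Z/N$. The wheel $W_w(a)$ is a cycle in $\sG_N$. The class corresponding to $(\varphi,\psi)\in\grtm(N)_w$ evaluates on it, up to sign, to the coefficient of $x^{w-1}y_a$ in $\psi$.
\end{maintheorem}

In level one, it is a well-known conjecture that $H^1(\GC_2)=0$, see \cite[Section~1]{Wil15}. In Section~\ref{sec:weight2} we show that the corresponding statement in level $N\geq3$ fails already in the lowest weight.

\begin{maintheorem}\label{thm:C}
Let $m=\lfloor (N-1)/2\rfloor$, and let $p_3(N)$ be the integer nearest to $N^2/12$. The cohomology of $\GC(N)$ in weight $2$ lies in degrees $0$ and $1$, and
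\[
\dim H^0(\GC(N))_2=p_3(N),\qquad \dim H^1(\GC(N))_2=m(N-m)-p_3(N).
\]
In particular, $H^1(\GC(N))\neq0$ for all $N\geq3$.
\end{maintheorem}

Willwacher's isomorphism also respects Lie brackets. We do not construct a bracket on the complex $\GC(N)$, so Theorem~\ref{thm:A} is a statement about graded vector spaces.

\subsection{Motivation and historical background}

The motivic Lie algebra of mixed Tate motives over $\Z[\mu_N,1/N]$ is free, and it acts on the fundamental group of $\mathbb G_m\setminus\mu_N$, see \cite{DG05}. This action factors through $\grtm(N)$, see \cite[Section~2]{EF12}. It is faithful for $N=1$ by Brown \cite{Bro12} and for $N=2,3,4,8$ by Deligne \cite{Del10}. Hirose \cite{Hir23} showed that for $N=2$ the image is all of $\grtm(2)$. The same statement for $N=1$ is the Deligne--Drinfeld conjecture, of which a proof has recently appeared \cite{OAI26}. For large $N$ the situation is different: Goncharov \cite{Gon01} found relations in weight $2$ which come from modular curves. For general $N$ the size of $\grtm(N)$ is unknown, and this is one reason to look for other descriptions of it.

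\subsection{Applications}

Theorem~\ref{thm:A} can be used in both directions. The motivic Lie algebra has one generator in each odd weight for $N=2$, one in each weight for $N=3,4$, and two in each weight for $N=8$. The theorems of Deligne and Hirose, together with Witt's formula, therefore give the following. We write $\mu$ for the M\"obius function and $L_k$ for the Lucas numbers $1,3,4,7,\dots$.

\begin{corollary}
For $w\geq3$ we have
\[
\dim H^0(\GC(2))_w=\frac1w\sum_{k\mid w}\mu(w/k)L_k .
\]
Moreover, $\dim H^0(\GC(N))_w\geq\frac1w\sum_{k\mid w}\mu(w/k)b^k$ for $w\geq2$, where $b=2$ if $N=3,4$ and $b=3$ if $N=8$.
\end{corollary}

In the other direction, Theorems~\ref{thm:A} and~\ref{thm:C} give:

\begin{corollary}
For every $N\geq1$, the dimension of $\grtm(N)_2$ is the integer nearest to $N^2/12$.
\end{corollary}

\subsection{Related work}

Our strategy is modelled on \cite{Wil15}. Graph models for configuration spaces are due to Kontsevich \cite{Kon99} and Lambrechts--Voli\'c \cite{LV14}, and the cancellation in Lemma~\ref{lem:basis} is theirs. \v Severa and Willwacher \cite{SW11} showed that the indecomposable graphs in these models resolve the Drinfeld--Kohno Lie algebras. The relation between the Hodge decomposition and graphs with legs is developed by Arone and Turchin in \cite{AT15}. Our contraction rule is that of Dowling geometries \cite{Dow73}, or of the matroids of gain graphs \cite{Zas91}.

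On the cyclotomic side, Calaque and Gonzalez \cite{CG20} gave an operadic interpretation of Enriquez's theory. A different variant of $\grt$, related to graph cohomology of the other parity, is studied by Naef and Willwacher \cite{NW26}.

\section{The complex of graphs with gains}\label{sec:complex}

Fix $N\geq1$ and a primitive $N$-th root of unity $\zeta$, and put $\Gamma=\Z/N$ and $[n]=\{1,\dots,n\}$. Complexes and Lie algebras are defined over $\Q$. They are graded by weight, and duals are taken one weight at a time.

\subsection{Graphs}

It is convenient to regard edges as hyperplanes. For a finite set $S$, let $D(S)$ be the set of the following hyperplanes in $\CC^S$:
\[
\theta_s=\{z_s=0\},\qquad \omega^a_{st}=\omega^{-a}_{ts}=\{z_s=\zeta^az_t\}\qquad(s\neq t,\ a\in\Gamma).
\]
We call $\theta_s$ the \emph{spoke} with end $s$, and $\omega^a_{st}$ the \emph{link} with ends $s,t$ and \emph{gain} $a$. Both are called \emph{edges}.

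\begin{definition}
A \emph{graph} with $n$ \emph{external} vertices consists of a finite set $V$ of \emph{internal} vertices and an ordered subset $E=\{e_1,\dots,e_k\}$ of $D([n]\sqcup V)$. Its \emph{degree} is $2|V|-|E|$ and its \emph{weight} is $|E|-|V|$. We use the following terms.
\begin{enumerate}
\item The \emph{core} is the multigraph on $V$ formed by the links with two internal ends.
\item A \emph{leg} is an edge with exactly one internal end. It is either a spoke or a link to an external vertex.
\item A \emph{block} is a component of the core together with its legs, or an edge with no internal end.
\end{enumerate}
The graph is \emph{admissible} if every internal vertex is an end of at least three edges and every component of the core has a leg.
\end{definition}

We write a graph as the product $e_1\cdots e_k$ in an exterior algebra, so a product with a repeated factor is zero. Multiplying an internal coordinate $z_v$ by a power of $\zeta$ permutes the edges, and is called \emph{switching} at $v$. A graph is \emph{balanced} if switchings at internal vertices can make all its gains zero.

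Let $\wt A(n)$ be the span of the admissible graphs with $n$ external vertices, modulo switching and renaming internal vertices. Gluing along the external vertices makes $\wt A(n)$ the free graded commutative algebra on the span of the blocks. A block with $V\neq\emptyset$ and $l$ legs satisfies $2|E|-l\geq3|V|$, so its weight $w$ satisfies
\begin{equation}\label{eq:bound}
2w\geq |V|+l .
\end{equation}
Since $l\geq3$ when $|V|=1$, such a block has weight at least $2$. Also, $\wt A(n)$ is finite dimensional in each weight.

\subsection{Contraction}

Let $X\subseteq\CC^S$ be an intersection of edges. Forgetting redundant coordinates identifies $X$ with some $\CC^{S'}$. An edge $f$ which does not contain $X$ then cuts out an edge $f|_X\in D(S')$. We put $f|_X=0$ if $f\supseteq X$, and we extend this notation to products. Define
\begin{equation}\label{eq:d}
d(e_1\cdots e_k)=\sum_i(-1)^{i-1}\,(e_1\cdots\widehat{e_i}\cdots e_k)|_{e_i},
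\end{equation}
where the sum runs over the edges with an internal end. In each term we forget the coordinate of an internal end of $e_i$. If there are two choices, the results differ by switching and renaming.

Concretely, contracting a link merges its ends and turns any parallel link into a spoke. Contracting the spoke at $v$ removes $v$ and turns each link at $v$ into the spoke at its other end.

\begin{lemma}
The map $d$ is a derivation of $\wt A(n)$ of degree $-1$. It preserves the weight, and $d^2=0$.
\end{lemma}

\begin{proof}
We first check that a non-zero term of \eqref{eq:d} is admissible. Vertices which are not ends of $e_i$ keep their valence. If $e_i$ has two internal ends, it has at most one parallel link, since two would give a repeated spoke. So the merged vertex has valence at least $3+3-2-1=3$, and its component still has a leg. If $e_i$ is a leg at $v$, then each new component of the core was linked to $v$, and those links become legs.

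The Leibniz rule and the claims on the gradings are clear. Formula \eqref{eq:d} gives zero on a product with a repeated factor, so we may apply it twice formally. Two edges $e,f$ can be contracted in succession exactly when their equations are independent modulo the external coordinates. This condition is symmetric in $e$ and $f$. Both orders restrict the remaining edges to $e\cap f$, with opposite signs.
\end{proof}

\subsection{The cyclotomic graph complex}

Let $\wt Q(n)$ be the part of weight at least $2$ of the complex of indecomposables of $\wt A(n)$. It is spanned by the blocks with $V\neq\emptyset$, and its differential is \eqref{eq:d} with all terms having several blocks discarded. We write $\sR_N=\wt Q(0)$.

\begin{definition}
Let $\sG_N\subseteq\sR_N$ be the span of the graphs which have at least two spokes or are not balanced. Its dual is the \emph{cyclotomic graph complex} $\GC(N)$.
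\end{definition}

This is a subcomplex. Indeed, contracting a spoke produces at least two spokes. Contracting a link never lowers the number of spokes in a non-zero term, and raises it if the link has a parallel link. If it has none, the contracted graph is balanced only when the original one is. We obtain an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow\sG_N\longrightarrow\sR_N\longrightarrow\sK\longrightarrow0 .
\end{equation}
The quotient $\sK$ does not depend on $N$. It is spanned by connected simple graphs without gains and with one spoke, and its differential contracts links only.

\begin{example}\label{ex:wheel}
Let $w\geq3$ and $V=\{v_0,\dots,v_{w-1}\}$. Put $r_i=\omega^0_{v_iv_{i+1}}$ for $i\leq w-2$ and $r_{w-1}=\omega^a_{v_{w-1}v_0}$. The \emph{wheel}
\[
W_w(a)=\theta_{v_0}r_0\,\theta_{v_1}r_1\cdots\theta_{v_{w-1}}r_{w-1}\in\sG_N
\]
has degree $0$ and weight $w$. It is a cycle, because every contraction produces a repeated spoke.
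\end{example}

\subsection{The cyclotomic Grothendieck--Teichm\"uller Lie algebra}\label{subsec:grtm}

We follow \cite[Sections~1 and~2]{EF12}. Let $\fc_n$ be the Lie algebra with a generator $t_e$ of weight $1$ for each $e\in D([n])$, and relations
\begin{equation}\label{eq:holonomy}
\Big[t_e,\sum_{f\supseteq X}t_f\Big]=0
\end{equation}
for each intersection of edges $X$ of codimension $2$ and each edge $e\supseteq X$. The generators corresponding to $\theta_i$ and $\omega^a_{ij}$ are written $t_{0i}$ and $t^a_{ij}$, and we put $s_{ij}=\sum_at^a_{ij}$. In \cite{EF12} this Lie algebra is called $\ft_{n+1,N}$. We use two facts recalled there: the sum of all generators is central, and the elements $t_{0n}$ and $t^a_{in}$ generate a Lie subalgebra freely.

Let $\fu_n$ be the Lie algebra with generators $t^a_{ij}$ and those relations \eqref{eq:holonomy} which involve no $t_{0i}$. For $N=1$ it is the Drinfeld--Kohno Lie algebra $\ft_n$. There are maps $\ft_n\to\fu_n\to\fc_n$, of which the first sends $t_{ij}$ to $t^0_{ij}$.

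For $\varphi\in\ft_3$, we write $\varphi^{I_1,I_2,I_3}$ for its image under $t_{pq}\mapsto\sum_{i\in I_p,\,j\in I_q}t_{ij}$. In weight at least $2$, the Lie algebra $\grt$ consists of the $\varphi\in\ft_3$ with
\begin{gather}
\varphi^{1,2,3}+\varphi^{3,2,1}=0,\qquad \varphi^{1,2,3}+\varphi^{2,3,1}+\varphi^{3,1,2}=0,\label{eq:hexagon}\\
\varphi^{2,3,4}-\varphi^{12,3,4}+\varphi^{1,23,4}-\varphi^{1,2,34}+\varphi^{1,2,3}=0.\label{eq:pentagon}
\end{gather}
By \cite[Proposition~5.7]{Dri91}, such an element also satisfies
\begin{equation}\label{eq:drinfeld}
[\varphi^{1,2,3},t_{23}]+[\varphi^{2,1,3},t_{13}]=0 .
\end{equation}
The two equations \eqref{eq:hexagon} are together equivalent to
\begin{equation}\label{eq:shuffle}
\varphi^{1,2,3}-\varphi^{1,3,2}+\varphi^{3,1,2}=0 .
\end{equation}
To recover the first of them, add to \eqref{eq:shuffle} its image under the exchange of $2$ and $3$.

For $\psi\in\fc_2$, we write $\psi^{0I,J_1,J_2}$ for its image under
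\[
t^a_{12}\longmapsto\sum_{j\in J_1,\,k\in J_2}t^a_{jk},\qquad
t_{0p}\longmapsto\sum_{j\in J_p}t_{0j}+\sum_{\{j,k\}\subseteq J_p}s_{jk}+\sum_{i\in I,\,j\in J_p}s_{ij}.
\]
An element of $\fc_2$ of weight at least $2$ is a Lie polynomial in $x=t_{01}$ and the $y_a=t^a_{12}$. It is equally a Lie polynomial in $t_{02}$ and the $y_a$. Let $\tau$ be the automorphism of $\fc_2$ which fixes $t_{01},t_{02}$ and sends $y_a$ to $y_{a+1}$.

\begin{definition}
For $w\geq2$, the space $\grtm(N)_w$ consists of the pairs $(\varphi,\psi)\in\grt\times\fc_2$ of weight $w$ which satisfy the \emph{mixed pentagon equation}
\begin{equation}\label{eq:mixed}
\psi^{01,2,3}-\psi^{0,12,3}+\psi^{0,1,23}-\psi^{0,1,2}=\varphi^{1,2,3}
\end{equation}
in $\fc_3$, and for which $\chi=\psi-\psi^{0,2,1}$ satisfies
\begin{equation}\label{eq:extra}
\tau\chi=\chi,\qquad \sum_{a\in\Gamma}[\tau^a\psi,y_a]+[\chi,t_{02}]=0 .
\end{equation}
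\end{definition}

This Lie algebra is denoted by $\grtm_{(\bar1,1)}(N,\Q)$ in \cite{Enr07,EF12}. The equations \eqref{eq:extra} are the \emph{octagon equation} and the \emph{special derivation condition}. Graphs will only see \eqref{eq:mixed}, so we need the next lemma. For the octagon equation and $N=2$ it is proved in \cite[Section~3]{EF12}.

\begin{lemma}\label{lem:extra}
If $(\varphi,\psi)\in\grt\times\fc_2$ has weight $w\geq2$ and satisfies \eqref{eq:mixed}, then it satisfies \eqref{eq:extra}.
\end{lemma}

Both equations will follow from one criterion.

\begin{lemma}\label{lem:additive}
If $f\in\fc_2$ has weight $w\geq2$ and $f^{0,12,3}=f^{01,2,3}+f^{0,1,3}$, then $f=0$.
\end{lemma}

\begin{proof}
Write $f$ as a Lie polynomial in $t_{02}$ and the $t^a_{12}$. In the free variables $u=t_{03}$, $p_a=t^a_{13}$ and $q_a=t^a_{23}$, the hypothesis reads
\[
f(u,p+q)=f\big(u+\textstyle\sum_ap_a,\,q\big)+f(u,p).
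\]
Suppose $f\neq0$, and let $f_r$ be the non-zero part of $f(u,p)$ of least degree $r\geq1$ in $p$. Then $f_r(u,p+q)=f_r(u,q)+f_r(u,p)$, and setting $q=p$ gives $r=1$. Thus $f_1=\sum_ac_a\ad_u^{w-1}(p_a)$ with some $c_a\neq0$.

Now take the part of the hypothesis which is bilinear in $p_a,q_a$ and involves no other $p_b,q_b$. On the left it is symmetric in $p_a$ and $q_a$. On the right it is
\[
c_a\sum_{i+j=w-2}\ad_u^i\big[p_a,\ad_u^j(q_a)\big].
\]
In this sum the words $u^{w-2}p_aq_a$ and $u^{w-2}q_ap_a$ have coefficients $1$ and $1-w$. So it is not symmetric, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
Let $P(i,j,k)$ be equation \eqref{eq:mixed} with $1,2,3$ replaced by $i,j,k$. By \eqref{eq:hexagon} and \eqref{eq:shuffle}, the combinations $P(1,2,3)-P(1,3,2)$ and $P(1,2,3)-P(1,3,2)+P(3,1,2)$ give
\begin{align}
\psi^{0,12,3}-\psi^{0,1,3}-\chi^{01,2,3}&=\psi^{0,13,2}-\psi^{0,1,2}-\varphi^{2,1,3},\label{eq:two}\\
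\chi^{0,12,3}-\chi^{01,2,3}-\chi^{0,1,3}&=\psi^{03,1,2}-\psi^{0,1,2}.\label{eq:three}
\end{align}
Let $\tau_3$ be the automorphism of $\fc_3$ which sends $t^a_{i3}$ to $t^{a+1}_{i3}$ for $i=1,2$ and fixes the other generators. It fixes the right side of \eqref{eq:three} and replaces $\chi$ by $\tau\chi$ on the left. Lemma~\ref{lem:additive} therefore gives $\tau\chi-\chi=0$.

Let $\sigma=\sum_a[\tau^a\psi,y_a]+[\chi,t_{02}]$. Using \eqref{eq:three} and $\tau\chi=\chi$, we find that $\sigma^{0,12,3}-\sigma^{01,2,3}-\sigma^{0,1,3}$ equals
\begin{multline*}
\sum_{a}\tau_3^a\Big([\psi^{0,12,3}-\psi^{01,2,3},t^0_{23}]+[\psi^{0,12,3}-\psi^{0,1,3}-\chi^{01,2,3},t^0_{13}]\Big)\\
+[\psi^{03,1,2}-\psi^{0,1,2},t_{03}].
\end{multline*}
Substitute \eqref{eq:mixed} in the first bracket and \eqref{eq:two} in the second. The terms with $\varphi$ cancel by \eqref{eq:drinfeld}. The relations \eqref{eq:holonomy} give
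\[
[\psi^{0,1,23},t^0_{23}]=[\psi^{0,13,2},t^0_{13}]=[\psi^{03,1,2},t_{03}]=0 .
\]
What remains is $-[\psi^{0,1,2},\,s_{23}+s_{13}+t_{03}]$. This vanishes, since the second entry is the difference of the central elements of $\fc_3$ and $\fc_2$. Hence $\sigma=0$ by Lemma~\ref{lem:additive}.
\end{proof}

\section{Graph models}\label{sec:models}

We now use graphs with external vertices to resolve the Lie algebras $\fc_n$, $\fu_n$ and $\ft_n$, compatibly with the operations that appear in the mixed pentagon equation.

\subsection{Three simplicial algebras}

Define algebra maps $\partial_i\colon\wt A(n)\to\wt A(n-1)$ as follows, renumbering the external vertices in order.
\begin{enumerate}
\item The map $\partial_0$ restricts all edges to $\{z_1=0\}$.
\item For $0<i<n$, the map $\partial_i$ restricts all edges to $\{z_i=z_{i+1}\}$.
\item The map $\partial_n$ removes the vertex $n$ if it is isolated, and gives $0$ otherwise.
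\end{enumerate}
These maps commute with $d$. For $i<n$ this holds because restrictions commute. For $i=n$ it holds because contraction never makes an external vertex isolated. Take the insertions of an isolated external vertex as degeneracies. The simplicial identities hold edge by edge, so $\wt A(\bullet)$ is a simplicial dg algebra.

\begin{definition}
We define quotients $\wt A(n)\to A(n)\to B(n)\to B_1(n)$ by successively setting to zero
\begin{enumerate}
\item the graphs with a block that meets no external vertex;
\item the graphs with a spoke, at an internal or external vertex;
\item the graphs which are not balanced.
\end{enumerate}
\end{definition}

At each step we divide by a simplicial dg ideal. For (1), the differential of such a block is a sum of non-empty products of such blocks. For (2), a spoke restricts to a spoke or to zero, and contracting a spoke creates new ones. For (3), if a contraction or a face of a graph is balanced and non-zero in $B$, then the graph itself is balanced.

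Each of the three quotients is the free graded commutative algebra on its surviving blocks. The algebra $B_1(n)$ is the algebra $B(n)$ for $N=1$, which is Kontsevich's model. The aim of this section is the following statement.

\begin{proposition}\label{prop:lie}
The complexes of indecomposables of $A(n)$, $B(n)$ and $B_1(n)$ have homology only in degree $-1$. The duals of these homology groups, with the bracket dual to the quadratic part of $d$, are $\fc_n$, $\fu_n$ and $\ft_n$. The generators $t_e$ form the basis dual to the edges with no internal end.
\end{proposition}

\subsection{Homology of the models}

Let $X$ be $A$ or $B$. Let $D_i$ be the set of edges in $D([n])$ whose largest end is $i$, with $\theta_i$ omitted if $X=B$. A \emph{standard monomial} is a product $e_1\cdots e_n$ with $e_i\in\{1\}\cup D_i$.

\begin{lemma}\label{lem:basis}
The standard monomials form a basis of the homology of $X(n)$.
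\end{lemma}

\begin{proof}
We use induction on $n$, starting from $X(0)=\Q$. It is enough to show that the quotient of $X(n)$ by the subcomplex $X(n-1)\otimes(\Q\oplus\Q D_n)$ is acyclic. This quotient is $Y_1\oplus Y_2$. Here $Y_2$ is spanned by the graphs in which the vertex $n$ has valence at least $2$, and $Y_1$ by those in which the only edge at $n$ is a link to an internal vertex $v$. We call this link the \emph{stem}.

Filter the quotient by the number $|V|-1$ on $Y_1$ and $|V|$ on $Y_2$. The only terms of $d$ which do not lower this number go from $Y_1$ to $Y_2$, and they contract the stem. There is a unique switching at $v$ which gives the stem gain $0$. Contraction then deletes the stem and renames $v$ as $n$. This has an inverse: rename $n$ as a new internal vertex $v$ and add the link $\omega^0_{nv}$. Both operations preserve admissibility, and neither creates a spoke or a block without external vertices. So the associated graded differential is an isomorphism $Y_1\to Y_2$.
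\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lie}]
It suffices to treat $X=A$ and $X=B$. Let $\Lambda$ be the exterior algebra on $\bigcup_iD_i$, and let $J\subseteq\Lambda$ be the ideal of differentials of graphs with one internal vertex. By Lemma~\ref{lem:basis}, the projection $X(n)\to\Lambda/J$ is a quasi-isomorphism.

Call a block with one internal vertex and three legs a \emph{tripod}. Its legs are the hyperplanes $z_v=p$, $z_v=q$ and $z_v=r$, where $p,q,r$ are distinct elements of $\{0\}\cup\{\zeta^az_i\}$. Its differential is
\begin{equation}\label{eq:tripod}
ef+fg+ge,\qquad e=\{p=q\},\quad f=\{p=r\},\quad g=\{q=r\}.
\end{equation}
Any two distinct edges $e,f\in D_i$ arise in this way with $p=z_i$, and then all ends of $g$ are smaller than $i$. Order the edges so that $D_1<\dots<D_n$. Anticommutativity and \eqref{eq:tripod} express each product of two edges which is not standard through lexicographically smaller products. So the standard monomials span $\Lambda$ modulo the elements \eqref{eq:tripod}. By Lemma~\ref{lem:basis}, these elements generate $J$ and the standard monomials are a PBW basis. Hence $\Lambda/J$ is Koszul, by Priddy's theorem \cite{Pri70}.

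We next identify the Koszul dual Lie algebra $\mathfrak g$. The set of edges containing an intersection of codimension $2$ is a pair, a triangle $\{\omega^a_{ij},\omega^b_{jk},\omega^{a+b}_{ik}\}$, or a set $\{\theta_i,\theta_j\}\cup\{\omega^a_{ij}\}_{a\in\Gamma}$. For $X=A$, the non-zero elements \eqref{eq:tripod} come from all triangles, and from all triples in a set of the third kind that contain a spoke. For each of these sets they span the exterior square of the space of combinations with coefficient sum zero. The annihilator of their span is spanned by the relations \eqref{eq:holonomy}, so $\mathfrak g=\fc_n$. For $X=B$ the spokes are zero. The relations are then those of the triangles and the products of parallel links, so $\mathfrak g=\fu_n$.

Koszulness says that the Chevalley--Eilenberg algebra of $\mathfrak g$ is the minimal model of $\Lambda/J$. The algebra $X(n)$ is also a cofibrant model: it is free, and the differential of a block involves only blocks with fewer internal vertices. Two cofibrant models have quasi-isomorphic complexes of indecomposables, compatibly with the cobrackets on homology. This proves the proposition.
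\end{proof}

\subsection{Total complexes}

Let $Q_A$, $Q_B$ and $Q_1$ be the parts of weight at least $2$ of the indecomposables of $A$, $B$ and $B_1$. Like $\wt Q$, they are simplicial chain complexes. We normalize them by dividing out the graphs with an isolated external vertex. We write $\wt T$, $T_A$, $T_B$ and $T_1$ for the resulting total complexes, in which a graph with $n$ external vertices has degree $n+2|V|-|E|$. By \eqref{eq:bound}, they are finite dimensional in each weight.

By Proposition~\ref{prop:lie}, the face maps induce maps of Lie algebras, and these are determined by the transposes of the $\partial_i$ on edges. So $\fc_\bullet$, $\fu_\bullet$ and $\ft_\bullet$ are cosimplicial, and in weight at least $2$ we have
\begin{equation}\label{eq:total}
H_j(T_A)^\vee=H^{j+1}(\fc_\bullet),\qquad H_j(T_B)^\vee=H^{j+1}(\fu_\bullet),\qquad H_j(T_1)^\vee=H^{j+1}(\ft_\bullet).
\end{equation}
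In the same way, the quotient maps $A\to B\to B_1$ induce the maps $\ft_\bullet\to\fu_\bullet\to\fc_\bullet$ of Section~\ref{subsec:grtm}.

The coboundary of $\varphi\in\ft_3$ is the left side of \eqref{eq:pentagon}. The coboundary of $\psi\in\fc_2$ is the left side of \eqref{eq:mixed}. Only the term $\psi^{0,12,3}$ needs a comment. The transpose of $\partial_1$ sends $t_{01}$ to $t_{01}+t_{02}+s_{12}-t^0_{12}$. The extra term $t^0_{12}$ commutes with the images of all generators, so it has no effect in weight at least $2$.

\section{Cohomology in non-positive degrees}\label{sec:vanishing}

The complex $\wt T$ contains $\sR_N$ as its part with no external vertices, and the quotient is $T_A$. Thus $\wt T$ measures the difference between graph homology and the cosimplicial cohomology of $\fc_\bullet$. Theorem~\ref{thm:A} rests on the following vanishing statement.

\begin{lemma}\label{lem:key}
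We have $H_j(\wt T)=0$ for $j\leq1$.
\end{lemma}

We prove it by comparing $\wt T$ with $T_B$. For a simplicial chain complex $Y$, let $\pi_nY$ be its $n$-th homology in the simplicial direction. This is a chain complex under $d$, and there is a spectral sequence with $E^2_{n,q}=H_q(\pi_nY)$ converging to the homology of the total complex.

\subsection{Graphs without spokes}

We recall the Hodge decomposition \cite[Sections~4.5 and~6.4]{Lod98}. Let $F$ be a functor from finite pointed sets to $\Q$-vector spaces which vanishes on the point. The chain complex of $F$, evaluated on the simplicial circle, splits naturally into summands $F^{(k)}$ for $k\geq1$. In degree $n$, the summand $F^{(k)}$ is zero for $k>n$, and $F^{(n)}$ is the part on which $S_n$ acts by the sign. The summand $F^{(1)}$ is isomorphic to the quotient by shuffles, which is the Harrison complex.

This applies to $Q_B$. A pointed map $\{*\}\cup[n]\to\{*\}\cup[n']$ acts on $B(n)$ by moving the external vertices. It kills an edge if one of its ends goes to $*$ or if its two ends are identified. These maps commute with $d$, since they are composed of faces, degeneracies and permutations. Hence $T_B=\bigoplus_kT_B^{(k)}$, compatibly with \eqref{eq:total}.

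\begin{lemma}\label{lem:hodge}
The space $\pi_nQ_B$ comes entirely from graphs with exactly $n$ legs, and its differential is induced by contracting the links of the core. Moreover,
\[
H_q(\pi_nQ_B)=H_{n+q}\big(T_B^{(n)}\big).
\]
\end{lemma}

\begin{proof}
The possible legs at an internal vertex span $\overline U_n=\Q[\Gamma]\otimes\Q^n$, where $\Q^\bullet$ is the reduced linearization of the simplicial circle. The simplicial maps preserve the core and the number $l_v$ of legs at each vertex $v$. So $Q_B$ is a direct sum of coinvariants, under finite groups, of simplicial vector spaces
\begin{equation}\label{eq:legs}
\bigotimes_{v\in V}\Lambda^{l_v}\overline U_\bullet .
\end{equation}
Put $l=\sum_vl_v$. Then \eqref{eq:legs} is a direct summand of $\Q[\Gamma]^{\otimes l}\otimes(\Q^\bullet)^{\otimes l}$, as a functor on pointed sets. By the Eilenberg--Zilber theorem, the homology of $(\Q^\bullet)^{\otimes l}$ is one dimensional and lies in degree $l$. It is represented by the antisymmetrization of the tensor product of the $l$ basis vectors of $\Q^l$, and so it lies in the $l$-th Hodge summand.

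It follows that the spectral sequence of $T_B^{(n)}$ has the single column $\pi_nQ_B$, which gives the formula. Finally, contracting a leg gives a single block only if the other edges at its internal end belong to the core. In that case the number of legs increases. So these terms induce zero on $\pi_nQ_B$.
\end{proof}

\begin{lemma}\label{lem:legs}
If $n\geq2$ and $n+q\leq1$, then $H_q(\pi_nQ_B)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hodge} and \eqref{eq:total}, this group is dual to the $n$-th Hodge summand of $H^{n+q+1}(\fu_\bullet)$. That summand is zero unless $n\leq n+q+1$, which leaves only $n=2$ and $q=-1$. So let $f\in\fu_2$ have weight $w\geq2$ and satisfy
\[
f^{2,1}=-f^{1,2},\qquad f^{2,3}-f^{12,3}+f^{1,23}-f^{1,2}=0 .
\]
Take the second equation for the orderings $(1,2,3)$, $(1,3,2)$ and $(3,1,2)$, and add them with signs $+,-,+$. This gives $f^{12,3}=f^{1,3}+f^{2,3}$. The elements $p_a=t^a_{13}$ and $q_a=t^a_{23}$ generate a Lie subalgebra of $\fu_3$ freely, because their images in $\fc_3$ do. Hence $f(p+q)=f(p)+f(q)$ holds identically. Setting $q=p$ gives $2^wf=2f$, so $f=0$.
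\end{proof}

\subsection{Graphs with spokes}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The simplicial vector space $\wt Q$ is also described by \eqref{eq:legs}, with $\overline U_n$ replaced by $U_n=\Q\theta\oplus\overline U_n$. The face $\partial_0$ now sends each link to the vertex $1$ to the spoke $\theta$. So the normalized complex of $U_\bullet$ is the augmentation $\Q[\Gamma]\to\Q$, in degrees $1$ and $0$.

Let $I\subset\Q[\Gamma]$ be the augmentation ideal. Then $I\otimes\Q^\bullet$ is a simplicial subspace of $U_\bullet$, and its inclusion is a quasi-isomorphism. This remains true after taking tensor powers and coinvariants under finite groups. Therefore $\pi_n\wt Q$ is the simplicial homology of the subspace in which every leg is a link with label in $I$.

The quotient map $\wt Q\to Q_B$ identifies this subspace with the image of a projector $P$ of $Q_B$. Namely, $P$ applies the $\Gamma$-equivariant projection $\Q[\Gamma]\to I$ to the label of every leg. The projector commutes with the simplicial maps of $Q_B$ and with the contraction of core links. By Lemma~\ref{lem:hodge}, it induces a chain map on $\pi_nQ_B$. So the chain map $\pi_n\wt Q\to\pi_nQ_B$ is an isomorphism onto a direct summand of complexes.

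For $n\geq2$ and $n+q\leq1$, Lemma~\ref{lem:legs} now gives $H_q(\pi_n\wt Q)=0$. We have $\pi_0\wt Q=0$, since every block has a leg. The space $\pi_1\wt Q$ comes from blocks with one leg, labelled by $I$. Switching by the same element of $\Gamma$ at all internal vertices fixes each link of the core and translates this label. Since $I$ has no $\Gamma$-coinvariants, we get $\pi_1\wt Q=0$. Thus $E^2_{n,q}=0$ whenever $n+q\leq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:proofA}

For a chain complex $Y$ we put $Y[1]_j=Y_{j-1}$. Let $\beta\colon T_A\to\sR_N[1]$ be the map which sets $z_1=0$ in a graph with one external vertex and vanishes on all other graphs. It is the component of the differential of $\wt T$ from $T_A$ to $\sR_N$. So it is a chain map and induces the connecting homomorphism. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:beta}
H_j(T_A)\longrightarrow H_{j-1}(\sR_N)\quad\text{is bijective for $j\leq1$ and surjective for $j=2$.}
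\end{equation}

Let $\beta_1\colon T_1\to\sK[1]$ replace the leg of a graph with exactly one leg by a spoke, and vanish on all other graphs. It is a chain map, since no term of the differential of $T_1$ lowers the number of legs. It is supported on graphs with one external vertex, so it factors through the projection to $T_1^{(1)}$. By Lemma~\ref{lem:hodge} for $N=1$, the map $T_1^{(1)}\to\sK[1]$ is a quasi-isomorphism.

Let $\rho\colon T_A\to T_1\to T_1^{(1)}$ be the projection. The square
\[
\begin{array}{ccc}
T_A&\xrightarrow{\ \rho\ }&T_1^{(1)}\\[2pt]
{\scriptstyle\beta}\big\downarrow\phantom{\scriptstyle\beta}&&\phantom{\scriptstyle\beta_1}\big\downarrow{\scriptstyle\beta_1}\\[2pt]
\sR_N[1]&\longrightarrow&\sK[1]
\end{array}
\]
commutes. Indeed, both composites vanish except on balanced graphs whose only leg is a link, and both replace that link by a spoke. Let $C$ be the cone of $\rho$. By \eqref{eq:ses}, the cone of the lower map is quasi-isomorphic to $\sG_N[2]$. The five lemma and \eqref{eq:beta} now give
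\begin{equation}\label{eq:cone}
H_j(C)\cong H_{j-2}(\sG_N)\qquad\text{for }j\leq2 .
\end{equation}

It remains to compute the left side. By Proposition~\ref{prop:lie}, the dual of $H_j(C)$ is the cohomology in degree $j+1$ of a complex whose term in degree $k$ is
\[
\ft_k^{(1)}\oplus\fc_{k-1},
\]
taken in weight at least $2$. Here $\ft_k^{(1)}$ is the space of Harrison cochains. Up to signs, the differential sends $(\varphi,\psi)$ to $(\delta\varphi,\varphi-\delta\psi)$, where $\delta$ is the cosimplicial coboundary. The terms with $k\leq2$ vanish, because $\ft_2$ and $\fc_1$ are concentrated in weight $1$. So $H_j(C)=0$ for $j\leq1$, and \eqref{eq:cone} gives $H^{<0}(\GC(N))=0$.

For the same reason, $H^0(\GC(N))$ is the space of all cocycles $(\varphi,\psi)$ with $k=3$. The Harrison condition on $\varphi\in\ft_3$ is \eqref{eq:shuffle}, and $\delta\varphi=0$ is \eqref{eq:pentagon}. Together they say that $\varphi\in\grt$. The equation $\delta\psi=\varphi$ is \eqref{eq:mixed}. By Lemma~\ref{lem:extra}, the cocycles of weight $w$ are exactly the elements of $\grtm(N)_w$. \hfill$\square$

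\section{Wheels detect the depth one coefficients}\label{sec:wheels}

To prove Theorem~\ref{thm:B}, we lift the wheel of Example~\ref{ex:wheel} through the isomorphism \eqref{eq:cone}. For $k\geq2$, let
\[
c_k=\omega^0_{1v_1}\,\theta_{v_1}\,\omega^0_{v_1v_2}\,\theta_{v_2}\cdots\theta_{v_{k-1}}\,\omega^a_{v_{k-1}2}\in A(2)
\]
be the path from $1$ to $2$ with total gain $a$ and a spoke at each of its $k-1$ internal vertices. Put $c_1=\omega^a_{12}$. The block $c_k$ has weight $k$ and degree $-1$.

\begin{lemma}\label{lem:path}
For $k\geq2$, the block $c_k$ is a cycle in $Q_A(2)$. Its pairing with $\psi\in\fc_2$ is, up to sign, the coefficient of $x^{k-1}y_a$ in $\psi$.
\end{lemma}

\begin{proof}
If $k\geq3$, then contracting any edge other than the first or the last produces a repeated spoke. In $A(2)$ we find
\[
dc_k=(\theta_1-\theta_2)c_{k-1}\quad(k\geq3),\qquad dc_2=(\theta_1-\theta_2)c_1-\theta_1\theta_2 .
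\]
These elements are decomposable, which proves the first claim. The bracket is dual to the quadratic part of $d$. So $c_2$ pairs to $\pm\delta_{ab}$ with $[x,y_b]$ and to zero with $[y_b,y_{b'}]$. For $k\geq3$ and $f$ of weight $k-1$, we get
\[
\langle[x,f],c_k\rangle=\pm\langle f,c_{k-1}\rangle,\qquad\langle[y_b,f],c_k\rangle=0 .
\]
By induction, $c_k$ pairs to $\pm\delta_{ab}$ with $\ad_x^{k-1}(y_b)$, and to zero with every Lie monomial of degree at least $2$ in the $y_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G\in Q_A(1)$ be obtained from $W_w(a)$ by replacing $\theta_{v_0}$ with the link $\lambda=\omega^0_{v_01}$, so that $\beta(G)=W_w(a)$. Contracting a spoke of $G$, or a link $r_i$ with $1\leq i\leq w-2$, produces a repeated spoke. The terms of $dG$ which contract $r_0$ and $r_{w-1}$ are
\[
-\lambda\,(\theta_{v_1}r_1)\cdots(\theta_{v_{w-1}}r_{w-1})\qquad\text{and}\qquad
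\lambda\,(\theta_{v_{w-1}}r_0)(\theta_{v_1}r_1)\cdots(\theta_{v_{w-2}}r_{w-2}),
\]
where we keep the names of the restricted edges. Each product is a wheel with $w-1$ spokes and total gain $a$, with the extra leg $\lambda$ at its first vertex. The gain of $\lambda$ can be changed by switching at all vertices, so the two terms cancel. Contracting $\lambda$ gives $\partial_1c_w$. Hence $dG=\partial_1c_w$.

We also have $\partial_0c_w=\partial_2c_w=0$. So $G\pm c_w$ is a cycle of degree $1$ in $T_A$ for a suitable sign. Both graphs have spokes, so $\rho$ kills this cycle, and it defines a class in $H_2(C)$. Under \eqref{eq:cone} this class maps to $\pm W_w(a)$. Its pairing with the cocycle $(\varphi,\psi)$ is $\pm\langle\psi,c_w\rangle$, and Lemma~\ref{lem:path} finishes the proof.
\end{proof}

\section{Cohomology in weight 2}\label{sec:weight2}

We first list the graphs of weight $2$ in $\sG_N$. A graph with one vertex has at most one edge, so \eqref{eq:bound} leaves $|V|=2$ and $|V|=3$. In the second case there is one spoke and all vertices are trivalent. We find three families:
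\[
\begin{array}{c|c|c}
\text{notation}&\text{graph}&\text{degree}\\ \hline
\ell(c-b)&\theta_u\,\theta_v\,\omega^b_{uv}\,\omega^c_{uv}&0\\[2pt]
(a,b,c)&\theta_u\,\omega^a_{uv}\,\omega^b_{uv}\,\omega^c_{uv}&0\\[2pt]
[a\,|\,b,c]&\theta_o\,\omega^a_{uo}\,\omega^0_{ov}\,\omega^b_{uv}\,\omega^c_{uv}&1
\end{array}
\]
Switching at $u$ translates $a,b,c$ simultaneously, which justifies the notation $\ell(c-b)$. Recall that $m=\lfloor(N-1)/2\rfloor$. We count each family.

\begin{enumerate}
\item The only relation in the first family is $\ell(-c)=-\ell(c)$. So it spans a space of dimension $m$.
\item The second family spans the space of coinvariants $\Theta=(\Lambda^3\Q[\Gamma])_\Gamma$.
\item The graph $[a\,|\,b,c]$ is antisymmetric in $b,c$, and exchanging $u$ with $v$ gives $[a\,|\,b,c]=-[-a\,|\,{-b},-c]$. After normalizing $a=0$, this family spans the part of $\Lambda^2\Q[\Gamma]$ which is odd under negation. Its dimension is $m(N-m)$.
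\end{enumerate}

Write $\Theta=\Theta^+\oplus\Theta^-$ for the eigenspaces of negation. For prime $N\geq5$, the enumeration of theta graphs with gains in the next proof appears in \cite[Section~5]{EHRSY24}.

\begin{lemma}\label{lem:theta}
We have $\dim\Theta^-=p_3(N)$ and $\dim\Theta^+=p_3(N)-m$.
\end{lemma}

\begin{proof}
A translation which preserves a $3$-element subset of $\Gamma$ permutes it evenly. So $\Theta$ has a basis indexed by such subsets up to translation. Up to translation and negation, a subset is determined by its three gaps. These form a partition of $N$ into three parts, and there are $p_3(N)$ such partitions.

The classes preserved by negation are those of $\{0,a,-a\}$ for $1\leq a\leq m$. Negation acts on each of them by a transposition, so they contribute only to $\Theta^-$. The remaining classes are exchanged in pairs, and each pair contributes one dimension to both eigenspaces.
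\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Contracting the five edges of $[a\,|\,b,c]$ in order gives
\[
d[a\,|\,b,c]=\ell(c-b)-(a,b,c)+(-a,-b,-c)+\ell(b-a)+\ell(a-c).
\]
The right side is alternating in $a,b,c$, invariant under translation and odd under negation. So the rank of $d$ is at most $\dim\Theta^-$. Its component in $\Theta$ has image $\Theta^-$, so the rank equals $p_3(N)$ by Lemma~\ref{lem:theta}. Therefore
\[
\dim H^0(\GC(N))_2=m+\dim\Theta^+=p_3(N),\qquad\dim H^1(\GC(N))_2=m(N-m)-p_3(N).
\]
For $N\geq3$ we have $m(N-m)\geq(N^2-4)/4>(N^2+3)/12\geq p_3(N)$, so the second group is non-zero.
\end{proof}

\begin{remark}
For a prime $p\geq5$, the two contributions to $H^0(\GC(p))_2$ have dimensions $(p-1)/2$ and $(p-1)(p-5)/12$. These are the dimensions of the depth one and depth two parts, in weight $2$, of the Galois Lie algebra studied by Goncharov \cite{Gon01}.
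\end{remark}

\end{document}
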